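\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Main Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\HC}{\mathit{HC}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\begin{document}

\title[Reflecting ordinals in generic extensions]{Reflecting Ordinals in Generic Extensions of $L$: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aguilera and Switzer showed that the least $\Sigma^1_n$- and $\Pi^1_n$-reflecting ordinals of $L$ are unchanged by many classical forcing notions, and that for $n\geq3$ collapsing $\omega_1$ raises them while keeping them below $\omega_1^L$. We derive both theorems from one computation, which reads these ordinals off $L_\kappa$, where $\kappa$ is the $\omega_1$ of the extension. The argument also answers one of their questions.
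\end{abstract}

\maketitle

\section{Introduction}

Fix $n<\omega$ and let $\Gamma$ stand for $\Sigma$ or $\Pi$. A nonzero ordinal $\alpha$ is \emph{$\Gamma^1_n$-reflecting} if, whenever $\varphi$ is a $\Gamma^1_n$ formula, $\vec\beta$ is a finite tuple of ordinals below $\alpha$ and $L_\alpha\models\varphi(\vec\beta)$, we also have $L_{\alpha'}\models\varphi(\vec\beta)$ for some $\alpha'$ with $\vec\beta<\alpha'<\alpha$. Second-order quantifiers range over all subsets of the structure, so the notion depends on the surrounding universe. We write $\sigma^1_n$ and $\pi^1_n$ for the least $\Sigma^1_n$-reflecting and the least $\Pi^1_n$-reflecting ordinal.

The theory of these ordinals was developed by Richter and Aczel \cite{RA}. At the first two levels $\mathsf{ZFC}$ settles their order: $\pi^1_1<\sigma^1_1$ by Aanderaa \cite{Aa}, and $\sigma^1_2<\pi^1_2$ by Richter \cite{Ri}. Cutland showed that $\sigma^1_n<\pi^1_n$ persists for $n\geq3$ if $V=L$, while Kechris showed that Projective Determinacy reverses this inequality at odd levels; see \cite[\S1]{AS} for references. Aguilera and Switzer \cite{AS} asked what happens under forcing and obtained the two theorems below. The aim of this note is to give them a short common proof.

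\begin{maintheorem}[Aguilera--Switzer]\label{main1}
Let $G$ be generic over $L$ for one of the following:
\begin{enumerate}
\item the forcing adding any number of Cohen reals, or any number of random reals;
\item a weakly homogeneous, lightface Borel, ccc forcing;
\item Sacks, Miller or Laver forcing.
\end{enumerate}
Then $L$ and $L[G]$ have the same $\sigma^1_n$ and the same $\pi^1_n$, for every $n<\omega$.
\end{maintheorem}

\begin{maintheorem}[Aguilera--Switzer]\label{main2}
Let $G$ be $\mathrm{Col}(\omega,\omega_1^L)$-generic over $L$, and let $3\leq n,m<\omega$. Then
\[(\sigma^1_n)^L<(\pi^1_n)^L<(\sigma^1_m)^{L[G]}<(\pi^1_m)^{L[G]}<\omega_1^L<\omega_1^{L[G]}.\]
\end{maintheorem}

The proof has two steps. The first takes place in $L$ and locates the least ordinals that reflect $\Sigma_n$ and $\Pi_n$ statements about $L_\kappa$ (Proposition \ref{inL}). The second shows that these are the $\sigma^1_{n+1}$ and $\pi^1_{n+1}$ of the extension, where $\kappa=\omega_1^{L[G]}$ and $n\geq2$ (Theorem \ref{transfer}). The two main theorems are the cases $\kappa=\omega_1^L$ and $\kappa=\omega_2^L$. One induction thus replaces the four separate analyses of the forcing relation in \cite{AS}. One hull argument replaces the trees of formulas, the definable wellorderings, the complexity of genericity and the appeal to Cutland's theorem used there for the collapse.

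We use no result of \cite{AS}, but several ideas come from it: combining homogeneity with the complexity of the forcing relation, relativizing to $L$, reducing to $\omega_1$ many Cohen or random reals, and describing the collapse extension through $L_{\omega_2}$. Our hypothesis on the forcing is modelled on Goldstern's Suslin$^+$ forcing \cite{Go} and Kellner's effective Axiom~A \cite{Ke}, and the fusion in \S\ref{trees} is the usual one, as in \cite[\S2]{Ke}. For Suslin$^+$ forcing, Lemma \ref{complexity} is due to Fischer, Friedman and Khomskii \cite[\S3]{FFK}; see also \cite[\S2]{CS}, and \cite{BB} for earlier work on the ccc case. We prove it directly from the Shoenfield tree, in a form that also covers uncountable index sets and the collapse. Proposition \ref{inL} adapts the classical description of the least stable ordinal by $\Sigma_1$-definable elements \cite[Ch.~V]{Ba}.

\section{Basic Facts}

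Definitions are parameter-free unless we say otherwise. Reals are subsets of $\omega$, identified with their characteristic functions, and $\HC=H_{\omega_1}$. We write $\Gamma_n(M)$ for the class of relations that are $\Gamma_n$ over $(M,\in)$.

Let $\kappa$ be regular and uncountable, and let $n\geq1$. Since $H_\kappa$ satisfies Collection, $\Gamma_n(H_\kappa)$ is closed under bounded quantification, and it has a universal relation. If $V=L$, then $H_\kappa=L_\kappa$, and the map sending a set to the set of its $<_L$-predecessors is $\Sigma_1$ over $L_\kappa$. Call $z$ a \emph{$\Sigma_n$ singleton} over a structure if $\{z\}$ is $\Sigma_n$ over it. In that case $\{z\}$ is also $\Pi_n$, and $z$ can be eliminated as a parameter from $\Sigma_n$ and $\Pi_n$ definitions.

We need two classical facts; see \cite[Ch.~25]{Je}.
\begin{enumerate}[label=(F\arabic*)]
\item For $n\geq1$, a set of reals is $\Gamma^1_{n+1}$ if and only if it is $\Gamma_n$ over $\HC$. In particular, a relation on $\HC$ is $\Delta_1$ if it can be tested by applying a fixed $\Pi^1_1$ formula to any real coding its arguments.
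\item (Shoenfield) For each $\Sigma^1_2$ formula $\chi$ there is a tree $S$ on $2\times\mathrm{Ord}$, with an absolute $\Delta_1$ definition, such that in any transitive model of $\mathsf{ZFC}$,
\[\chi(x)\iff\exists h\in\omega_1^{\,\omega}\ \forall k\ (x\res k,h\res k)\in S.\]
Moreover, $\Sigma^1_2$ statements are absolute between $V$ and its inner models.
\end{enumerate}

Say that a nonzero ordinal $\alpha$ \emph{reflects} a class of relations if, whenever $R$ is in the class, $\vec\beta<\alpha$ and $R(\alpha,\vec\beta)$, there is $\alpha'$ with $\vec\beta<\alpha'<\alpha$ and $R(\alpha',\vec\beta)$. Note that the least element of a set of ordinals in the class never reflects the class.

\begin{lemma}\label{translation}
Let $n\geq1$. A countable ordinal is $\Gamma^1_{n+1}$-reflecting if and only if it reflects $\Gamma_n(\HC)$.
\end{lemma}

\begin{proof}
In either sense, a reflecting ordinal is a limit ordinal above $\omega$. We can demand the same of $\alpha'$ by adding a conjunct and the parameter $\omega$. So consider only tuples $\vec\beta<\alpha$ with $\alpha$ a countable limit ordinal above $\omega$. It suffices to show that on these tuples the relations ``$L_\alpha\models\varphi(\vec\beta)$'', for $\varphi\in\Gamma^1_{n+1}$, are exactly the $\Gamma_n(\HC)$ relations. Taking complements, we may assume $\Gamma=\Sigma$.

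The statement $L_\alpha\models\varphi(\vec\beta)$ is $\Sigma^1_{n+1}$ in any real coding $(L_\alpha,\in,\vec\beta)$, so it is $\Sigma_n$ over $\HC$ by (F1). Conversely, let $R\in\Sigma_n(\HC)$. By (F1), a $\Sigma^1_{n+1}$ formula $\theta$ defines the set of reals coding a structure $(\alpha,<,\vec\beta)$ with $R(\alpha,\vec\beta)$. Reals and bijections $\omega\to\alpha$ are subsets of $L_\alpha$. Hence $R(\alpha,\vec\beta)$ is expressed over $L_\alpha$ by the $\Sigma^1_{n+1}$ formula ``there are a real $x$ and an isomorphism from the structure coded by $x$ onto $(\mathrm{Ord},<,\vec\beta)$, and $\theta(x)$''.
\end{proof}

For $\kappa$ regular and uncountable in $L$, let $\sigma_n(\kappa)$ and $\pi_n(\kappa)$ be the least ordinals reflecting $\Sigma_n(L_\kappa)$ and $\Pi_n(L_\kappa)$, respectively.

\begin{proposition}\label{inL}
Assume $V=L$. Let $\kappa$ be regular and uncountable, and let $n\geq1$. Then $\sigma_n(\kappa)$ is the set of countable ordinals that are $\Sigma_n$ singletons over $L_\kappa$, and
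\[\sigma_n(\kappa)<\pi_n(\kappa)\leq\sigma_{n+1}(\kappa)<\omega_1.\]
\end{proposition}

\begin{proof}
All definability is over $L_\kappa$. Let $\delta$ be the set of countable ordinals that are $\Sigma_n$ singletons. If $0<\alpha\in\delta$, then the $<_L$-least surjection $\omega\to\alpha$ is a $\Sigma_n$ singleton, and so is each of its values. Thus $\delta$ is an ordinal, and it is countable and nonzero.

Being a countable ordinal is $\Sigma_1$. So there is a $\Pi_{n-1}$ formula $\psi$ such that the sets $X_e=\{\xi:\exists y\,\psi(e,\xi,y)\}$, for $e<\omega$, are exactly the $\Sigma_n$ subsets of $\omega_1$. If $X_e\neq\emptyset$, let $f(e)$ be the first coordinate of the $<_L$-least pair $(\xi,y)$ with $\psi(e,\xi,y)$. Minimality is expressed by a bounded quantifier over the $<_L$-predecessors of the pair, so the graph of $f$ is $\Sigma_n$. Hence each $f(e)$ lies in $\delta$. Conversely, each $\alpha<\delta$ is $f(e)$ for an $e$ with $X_e=\{\alpha\}$. So $\delta$ is the range of $f$, and therefore
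\begin{equation}\label{basis}
\text{$\delta$ is a $\Sigma_n$ set which meets every nonempty $\Sigma_n$ subset of $\omega_1$.}
\end{equation}

No $\alpha<\delta$ reflects $\Sigma_n$ or $\Pi_n$, since $\{\alpha\}$ belongs to both classes. The ordinal $\delta$ does not reflect $\Pi_n$, since it is the least element of the $\Pi_n$ set $\kappa\setminus\delta$. But it does reflect $\Sigma_n$. Indeed, suppose that $R$ is $\Sigma_n$, $\vec\beta<\delta$ and $R(\delta,\vec\beta)$. The parameters $\vec\beta$ can be eliminated, so $\{\xi<\omega_1:\vec\beta<\xi\wedge R(\xi,\vec\beta)\}$ is a nonempty $\Sigma_n$ set. By \eqref{basis} it has an element below $\delta$.

Thus $\sigma_n(\kappa)=\delta<\pi_n(\kappa)$. The remaining inequalities follow from the same result for $n+1$, since $\Pi_n\subseteq\Sigma_{n+1}$.
\end{proof}

By Lemma \ref{translation} applied in $L$, for all $n\geq1$ we have
\begin{equation}\label{ground}
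(\sigma^1_{n+1})^L=\sigma_n(\omega_1^L)\quad\text{and}\quad(\pi^1_{n+1})^L=\pi_n(\omega_1^L).
\end{equation}

\section{Tame Forcing}

This section treats all the forcing notions at once, using the following properties.

\begin{definition}
Let $\kappa$ be regular and uncountable, and let $\PP\subseteq H_\kappa$ be a forcing notion that makes every ordinal below $\kappa$ countable. We call $\PP$ \emph{$\kappa$-tame} if there is a relation $q\lhd A$, between conditions $q$ and sets of conditions $A\in H_\kappa$, such that the following hold.
\begin{enumerate}[label=(T\arabic*)]
\item $\PP$, $\leq$, $\perp$ and $\lhd$ are $\Delta_1$ over $H_\kappa$, possibly in a parameter that is a $\Sigma_2$ singleton over $H_\kappa$.
\item If $q\lhd A$, then $A$ is predense below $q$.
\item If $D_0,D_1,\dots$ are dense below $p$, then there are $q\leq p$ and $A_k\subseteq D_k$ with $q\lhd A_k$ for all $k<\omega$.
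\item For every projective statement about a ground model real, either all conditions force it or all conditions force its negation.
\end{enumerate}
\end{definition}

Given a name for a function $\omega\to\kappa$, apply (T3) to the sets of conditions deciding its values. By (T2), the resulting $q$ forces the function to be bounded. So $\kappa$ is the $\omega_1$ of the extension. Note also that (T4) holds if $\PP$ is weakly homogeneous, or if $\PP$ is isomorphic to its restriction below each condition.

\begin{theorem}\label{transfer}
Let $\PP$ be $\kappa$-tame in $L$, and let $G$ be $\PP$-generic over $L$. Then for all $n\geq2$,
\[(\sigma^1_{n+1})^{L[G]}=\sigma_n(\kappa)\quad\text{and}\quad(\pi^1_{n+1})^{L[G]}=\pi_n(\kappa).\]
\end{theorem}

\begin{corollary}\label{preserve}
Forcing over $L$ with an $\omega_1$-tame forcing changes no $\sigma^1_n$ and no $\pi^1_n$.
\end{corollary}

\begin{proof}
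For $n\geq3$, compare Theorem \ref{transfer} with \eqref{ground}. For $n\leq2$, Shoenfield absoluteness shows that $L$ and $L[G]$ agree on which $\alpha<\omega_1^L$ are $\Gamma^1_n$-reflecting, and $(\sigma^1_3)^L$ is one such ordinal.
\end{proof}

The theorem rests on one lemma. A \emph{small name} is a set $\tau\subseteq\omega\times\PP$ that belongs to $H_\kappa$. It names the real $\tau^G=\{i:\exists b\in G\ (i,b)\in\tau\}$.

\begin{lemma}\label{complexity}
Let $\PP$ be $\kappa$-tame, let $n\geq1$, and let $\varphi$ be a $\Pi^1_{n+1}$ formula. The relation $p\Vdash\varphi(\tau)$, between conditions and small names, is $\Pi_n$ over $H_\kappa$ in the parameter from \textup{(T1)}.
\end{lemma}

\begin{proof}
We show by induction on $n$ that $p\nVdash\varphi(\tau)$ is $\Sigma_n$.

Let $n=1$, and let $S$ be the tree given by (F2) for $\neg\varphi$. Say that a condition $a$ \emph{secures} $s\in2^{<\omega}$ if for every $i<|s|$, either $s(i)=1$ and $a\leq b$ for some $(i,b)\in\tau$, or $s(i)=0$ and $a\perp b$ for all $(i,b)\in\tau$. Such an $a$ forces $s$ to be an initial segment of $\tau$. For each $k$, the conditions securing some $s$ of length $k$ form an open dense set.

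We claim that $p\nVdash\varphi(\tau)$ if and only if there are $q\leq p$ and a set $W\in H_\kappa$ of triples such that:
\begin{enumerate}[label=(\roman*)]
\item if $(a,s,u)\in W$, then $a$ secures $s$ and $(s,u)\in S$;
\item if $(a,s,u),(a',s',u')\in W$, then $u$ and $u'$ are comparable or $a\perp a'$;
\item $q\lhd\{a:(a,s,u)\in W\text{ for some $s,u$ of length }k\}$ for every $k<\omega$.
\end{enumerate}
By (T1), this is a $\Sigma_1$ condition.

Suppose that $q$ and $W$ are given, and let $G\ni q$ be generic. By (ii), (iii) and (T2), the sequences $u$ with $(a,s,u)\in W$ and $a\in G$ have as their union some $h\in\kappa^\omega$. By (i), $(\tau^G,h)$ is a branch of $S$. So $q\Vdash\neg\varphi(\tau)$.

Conversely, suppose that $p\nVdash\varphi(\tau)$. Then some $p'\leq p$ forces that $(\tau,\dot h)$ is a branch of $S$, where $\dot h$ names an element of $\kappa^\omega$. Let $D_k$ be the set of $a\leq p'$ that secure some $s$ of length $k$ and decide $\dot h\res k$. Take $q\leq p'$ and $A_k\subseteq D_k$ as in (T3). Let $W$ consist of the triples $(a,s,u)$ such that, for some $k$, we have $a\in A_k$, $a$ secures $s\in2^k$, and $a\Vdash\dot h\res k=u$. Then (i)--(iii) hold, which proves the claim.

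For the inductive step, write $\varphi(x)$ as $\forall y\,\neg\psi(x\oplus y)$ with $\psi\in\Pi^1_{n+1}$, where $\oplus$ is the usual join of reals, performed on small names in the same way. It suffices to show that
\[p\nVdash\varphi(\tau)\iff\exists q\leq p\ \exists\text{ a small name }\rho\ \big(q\Vdash\psi(\tau\oplus\rho)\big),\]
since the right side is $\Sigma_{n+1}$. The implication from right to left is clear. For the other, let $p'\leq p$ force $\psi(\tau\oplus\dot y)$. Apply (T3) below $p'$ to the sets of conditions deciding $k\in\dot y$, and put $\rho=\{(k,a):a\in A_k,\ a\Vdash k\in\dot y\}$. Then $q\Vdash\dot y=\rho$ by (T2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
We show that $\Gamma_n(L_\kappa)$ and $\Gamma_n(\HC^{L[G]})$ induce the same relations on $\omega_1^L$. By Lemma \ref{translation}, it follows that an ordinal below $\omega_1^L$ is $\Gamma^1_{n+1}$-reflecting in $L[G]$ exactly when it reflects $\Gamma_n(L_\kappa)$. This suffices, because $\sigma_n(\kappa),\pi_n(\kappa)<\omega_1^L$. Taking complements, we may assume $\Gamma=\Pi$.

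Since $\kappa=\omega_1^{L[G]}$, the set $L_\kappa=\bigcup_{\xi<\kappa}L_\xi$ is $\Sigma_1$ over $\HC^{L[G]}$. Relativizing quantifiers to it shows that $\Pi_n(L_\kappa)\subseteq\Pi_n(\HC^{L[G]})$.

Conversely, let $R\in\Pi_n(\HC^{L[G]})$ be a relation on ordinals. By (F1), there is a $\Pi^1_{n+1}$ formula $\varphi$ such that, in $L[G]$, $\varphi(x)$ is equivalent to $R(\vec\alpha)$ whenever $x$ codes $\vec\alpha$. A tuple $\vec\alpha<\omega_1^L$ has a code $x$ in $L$, and any $p$ forces that the small name $x\times\{p\}$ denotes $x$. So by (T4), $R(\vec\alpha)$ holds if and only if, in $L$,
\[\forall x\ \forall p\in\PP\ \big(x\text{ codes }\vec\alpha\ \to\ p\Vdash\varphi(x\times\{p\})\big).\]
By Lemma \ref{complexity}, this is $\Pi_n$ over $L_\kappa$ in the parameter from (T1). As $n\geq2$, the parameter can be eliminated.
\end{proof}

\section{Cohen, Random and Borel ccc Forcing}

For a set $I$, let $\mathbb C_I$ be the forcing with finite partial functions $I\times\omega\to2$, and let $\mathbb B_I$ be the measure algebra of $2^{I\times\omega}$. Both are ccc and weakly homogeneous. A forcing whose conditions are reals is \emph{lightface Borel} if its domain, order and incompatibility relation are $\Delta^1_1$.

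\begin{theorem}\label{ccc}
Main Theorem \ref{main1} holds for the forcing notions in \textup{(1)} and \textup{(2)}.
\end{theorem}

\begin{lemma}\label{ccctame}
Every weakly homogeneous, lightface Borel, ccc forcing is $\omega_1$-tame. For $I\in\{1,\omega_1\}$, so are $\mathbb C_I$ and a forcing equivalent to $\mathbb B_I$.
\end{lemma}

\begin{proof}
Let $q\lhd A$ mean that the countable set $A$ is predense below $q$. Then (T2) is trivial, (T3) holds with $q=p$ by the ccc, and (T4) follows from weak homogeneity. We check (T1) using (F1).

For a Borel forcing, $q\lhd A$ is the $\Pi^1_1$ statement that every $r\leq q$ is compatible with a member of $A$. For $\mathbb C_I$, it is enough to test those $r$ that use only coordinates occurring in $q$ or $A$, so all four relations are arithmetical in the codes.

In $\mathbb B_I$, the closed sets of positive measure that depend on countably many coordinates are dense. So take as conditions the countable sets $a\subseteq\mathbb C_I$ for which the set $[a]$ of points extending no member of $a$ has positive measure. Then $q\leq p$, $q\perp p$ and $q\lhd A$ say, respectively, that
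\[[q]\setminus[p],\qquad[q]\cap[p],\qquad[q]\setminus\textstyle\bigcup_{a\in A}[a]\]
is null. All these measures are iterated limits of measures of clopen sets, so the relations are again arithmetical in the codes.
\end{proof}

\begin{lemma}\label{reduce}
Let $I\supseteq\omega_1$, let $G$ be generic for $\mathbb C_I$ or $\mathbb B_I$, and let $H$ be its restriction to the coordinates in $\omega_1$. Then $V[H]$ and $V[G]$ satisfy the same projective statements about reals of $V[H]$.
\end{lemma}

\begin{proof}
We apply the Tarski--Vaught test. Let $\psi$ be projective, and let $\dot x$ be a name for a real of $V[H]$, supported on a countable subset of $\omega_1$. By the maximum principle and the ccc, there is a countably supported name $\dot y$ such that
\[\Vdash\ \exists y\,\psi(\dot x,y)\to\psi(\dot x,\dot y).\]
Some permutation of $I$ fixes the support of $\dot x$ pointwise and moves the support of $\dot y$ into $\omega_1$. The induced automorphism turns $\dot y$ into a name for a real of $V[H]$ with the same property.
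\end{proof}

\begin{proof}[Proof of Theorem \ref{ccc}]
If $I$ is countable and nonempty, we may assume $I=1$. If $I$ is uncountable, we may assume $I\supseteq\omega_1$. In that case $L[G]$ and $L[H]$ have the same countable reflecting ordinals by Lemma \ref{reduce}, so we may assume $I=\omega_1$. Now apply Lemma \ref{ccctame} and Corollary \ref{preserve}.
\end{proof}

\section{Sacks, Miller and Laver Forcing}\label{trees}

Consider nonempty trees $p\subseteq\omega^{<\omega}$ in which every node extends to a \emph{splitting} node, that is, one with at least two immediate successors. The \emph{stem} is the shortest splitting node. Such a tree is a \emph{Sacks} condition if $p\subseteq2^{<\omega}$, and a \emph{Miller} condition if every splitting node has infinitely many immediate successors. It is a \emph{Laver} condition if it is a Miller condition and every node extending the stem splits. The order is inclusion. For $t\in p$, let $p_t$ be the tree of nodes of $p$ comparable with $t$. A \emph{front} of $p$ is a set of pairwise incomparable splitting nodes that meets every branch of $p$.

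By Corollary \ref{preserve}, the next theorem completes the proof of Main Theorem \ref{main1}.

\begin{theorem}\label{treetame}
Sacks, Miller and Laver forcing are $\omega_1$-tame.
\end{theorem}

\begin{lemma}\label{front}
In each of the three forcing notions, if $D$ is dense below $p$, then there are $r\leq p$ with the same stem and a front $F$ of $r$, not containing the stem, such that $r_t\in D$ for all $t\in F$.
\end{lemma}

\begin{proof}
Call a node $s\in p$ extending the stem \emph{good} if there is $r^s\leq p_s$, with stem $s$ in the Laver case, such that every branch of $r^s$ passes through a splitting node $t$ of $r^s$ with $r^s_t\in D$. It suffices to show that all these nodes are good. We can then let $r$ be the union of the $r^s$ over the immediate successors $s$ of the stem, and let $F$ consist of the minimal such nodes $t$.

For Sacks and Miller forcing, take any $r^s\leq p_s$ in $D$. For Laver forcing, a node with infinitely many good immediate successors is good, as we see by taking the union of their witnesses. So if some node is bad, there is a Laver tree below $p$ in which all nodes extending the stem are bad. This tree has an extension in $D$, which witnesses that its own stem is good. This is a contradiction.
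\end{proof}

\begin{proof}[Proof of Theorem \ref{treetame}]
Let $q\lhd A$ mean that every branch of $q$ has an initial segment $t$ with $q_t\leq a$ for some $a\in A$. The domain and order of the forcing are arithmetical, and $\perp$ and $\lhd$ are $\Pi^1_1$. This gives (T1). For (T2), let $r\leq q\lhd A$. Following any branch of $r$, we find $t\in r$ and $a\in A$ with $r_t\leq q_t\leq a$.

For (T3), let $p^0=p$, with the front $F_0$ consisting of the stem. Given $p^k$ and $F_k$, apply Lemma \ref{front} to $D_k$ and each $p^k_t$ with $t\in F_k$. Let $p^{k+1}$ be the union of the resulting conditions, and $F_{k+1}$ the union of the resulting fronts. Each member of $F_k$ still splits in $p^{k+1}$ and is properly extended by a member of $F_{k+1}$. Each proper initial segment of a member of $F_k$ keeps its immediate successors from stage $k$ on. Hence $q=\bigcap_kp^k$ is the downward closure of $\bigcup_kF_k$, and it is a condition. The countable sets $A_k=\{p^{k+1}_t:t\in F_{k+1}\}\subseteq D_k$ satisfy $q\lhd A_k$.

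Finally, the splitting nodes of any condition $p$ form a copy of $2^{<\omega}$ in the Sacks case and of $\omega^{<\omega}$ in the other two. Transferring trees to this copy and closing downwards gives an isomorphism of the forcing with its restriction below $p$. So (T4) holds.
\end{proof}

\section{Collapsing $\omega_1$}

Throughout this section we work in $L$. Let $\PP=\omega_1^{<\omega}$, ordered by end extension; this is a dense subset of $\mathrm{Col}(\omega,\omega_1)$. Main Theorem \ref{main2} needs only one further observation.

\begin{lemma}\label{jump}
Let $\kappa>\omega_1$ be regular. Then $\omega_1$ is a $\Sigma_2$ singleton over $L_\kappa$, and $\pi_n(\omega_1)<\sigma_2(\kappa)$ for all $n\geq1$.
\end{lemma}

\begin{proof}
Over $L_\kappa$, the ordinal $\omega_1$ is the only one that is uncountable (a $\Pi_1$ property) and has only countable predecessors (a $\Sigma_1$ property). So $\omega_1$ and $L_{\omega_1}$ are $\Sigma_2$ singletons. Since satisfaction is $\Delta_1$, so is every element that is definable over $L_{\omega_1}$. By Proposition \ref{inL}, $\pi_n(\omega_1)$ is such an element, because it lies below $\sigma_{n+2}(\omega_1)$. By the same proposition for $L_\kappa$, it therefore lies below $\sigma_2(\kappa)$.
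\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main2}]
We check that $\PP$ is $\omega_2$-tame. It makes every ordinal below $\omega_2$ countable. Let $q\lhd A$ mean that $A$ is predense below $q$, so that (T2) is trivial. The relations in (T1) are $\Delta_0$ in the parameter $\PP$, which is a $\Sigma_2$ singleton over $L_{\omega_2}$ by Lemma \ref{jump}. Clause (T3) holds with $q=p$ and $A_k=D_k$. Clause (T4) holds because $\PP$ is isomorphic to its restriction below any condition.

Let $n,m\geq3$. Proposition \ref{inL} and Lemma \ref{jump} give
\[\sigma_{n-1}(\omega_1)<\pi_{n-1}(\omega_1)<\sigma_{m-1}(\omega_2)<\pi_{m-1}(\omega_2)<\omega_1<\omega_2,\]
where the second inequality uses $\sigma_2(\omega_2)\leq\sigma_{m-1}(\omega_2)$. By \eqref{ground} and Theorem \ref{transfer}, this is the required chain.
\end{proof}

\begin{remark}
The proof of $\sigma^1_m<\pi^1_m$ in \cite[Lemma 6.10]{AS} passes through the claim that $L_\delta\prec_{\Sigma_n}L_{\omega_2}$ for certain countable $\delta$ and $n\geq2$. This cannot hold as stated, since $\omega_1$ is a $\Sigma_2$ singleton over $L_{\omega_2}$. Proposition \ref{inL} avoids the difficulty by using only the countable ordinals of the $\Sigma_n$ hull.
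\end{remark}

\section{Concluding Remarks}

The last paragraph of the proof of Theorem \ref{transfer} works over any ground model $V$, with $H_\kappa$ in place of $L_\kappa$. So do Lemmas \ref{ccctame} and \ref{reduce} and Theorem \ref{treetame}. Hence, after any of the forcing notions in Main Theorem \ref{main1}, every countable $\Gamma^1_n$-reflecting ordinal of $V$ is still $\Gamma^1_n$-reflecting. For Borel ccc forcing, weak homogeneity can be weakened to (T4). This recovers the preservation theorems of \cite[\S\S3--5]{AS}.

Question 7.1 of \cite{AS} asks whether $\omega_1^L<\omega_1$ is enough to make $\sigma^1_3$ and $\pi^1_3$ larger than their values in $L$. The answer is yes.

\begin{corollary}
If $\omega_1^L<\omega_1$, then $\sigma^1_3$ and $\pi^1_3$ are both greater than $(\sigma^1_n)^L$ and $(\pi^1_n)^L$, for every $n<\omega$.
\end{corollary}

\begin{proof}
Let $\kappa=\omega_1$, which is regular in $L$. Every ordinal below $\sigma_2(\kappa)$ is a $\Sigma_2$ singleton over $L_\kappa$, and hence over $\HC$ by relativization. By Lemma \ref{translation}, none of these ordinals is $\Sigma^1_3$- or $\Pi^1_3$-reflecting. By Lemma \ref{jump} and \eqref{ground}, they include all $(\sigma^1_n)^L$ and $(\pi^1_n)^L$.
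\end{proof}

We have not addressed the converse question or the conjecture on countable support iterations in \cite[\S7]{AS}.

\end{document}
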